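\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[Coverings of Stein surfaces]{Infinite coverings of punctured normal Stein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Sing}{Sing}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine which unramified coverings of the smooth locus of a normal Stein surface are Stein. We also show that every covering of a resolution of such a surface becomes holomorphically convex once its infinite chains of compact curves are deleted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

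By a theorem of Stein \cite{stein}, an unramified covering of a Stein space is Stein. Let $X$ be a normal Stein surface. When $X$ is singular, its smooth locus $X_{\mathrm{reg}}$ is not Stein, and it usually has many more coverings than $X$. In this paper, we decide which of them are Stein.

There is one visible obstruction. Let $\varpi\colon\Omega\to X_{\mathrm{reg}}$ be a covering and let $U$ be a small conical neighborhood of a singular point $p$. A connected component of $\varpi^{-1}(U\setminus\{p\})$ with finitely many sheets is a punctured neighborhood of a normal point. We call it a \emph{puncture} of $\Omega$. By Hartogs' theorem, a Stein manifold has no punctures. Filling in all the punctures, we get a normal surface $\widehat\Omega$. Our main result says that there is no other obstruction.

\begin{thm}[Coverings of the smooth locus]\label{thm1.1}
Let $X$ be a normal Stein surface and let $\varpi\colon\Omega\to X_{\mathrm{reg}}$ be a connected unramified covering. Then $\widehat\Omega$ is Stein. In particular,
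\begin{itemize}
\item[(i)] $\Omega$ is Stein if and only if it has no punctures, and
\item[(ii)] $\Omega$ always has an envelope of holomorphy, namely $\widehat\Omega$.
\end{itemize}
\end{thm}

The covering need not be Galois, its fundamental group need not be finitely generated, and the singularities are arbitrary. The local case reads as follows.

\begin{thm}[Infinite coverings of a punctured germ]\label{thm1.2}
Let $U$ be the intersection of a normal surface germ $(X,p)\subset(\mathbb C^n,0)$ with a small ball. Then every connected covering of $U\setminus\{p\}$ with infinitely many sheets is Stein.
\end{thm}

The closest earlier result is due to Col\c toiu and Tib\u ar \cite{ct}, who proved Theorem \ref{thm1.2} for the universal covering (see also \cite[Section 3]{coltoiu-survey} and \cite{cjt}). They construct one suitable Stein covering when the link has infinite first homology, and they reduce to this case by the topology of three-manifolds. Steinness passes from a covering to those above it but not to those below it. Hence their result does not decide the case of a general subgroup of the local fundamental group.

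A parallel problem concerns coverings $\widetilde Y$ of a resolution $Y$ of $X$. An \emph{infinite chain}, or Nori string, is a noncompact connected component of the union of all compact curves of $\widetilde Y$. It prevents $\widetilde Y$ from being holomorphically convex. Napier proved that $\widetilde Y$ is holomorphically convex if it has no infinite chain (see \cite[Theorem 6.2]{napier}). In the presence of infinite chains even much weaker convexity properties can fail, as Col\c toiu and Joi\c ta showed for the discrete disk property in \cite{cj}. We prove that deleting the chains restores full convexity.

\begin{thm}[Deletion of infinite chains]\label{thm1.3}
Let $Y$ be a smooth holomorphically convex surface whose Remmert reduction is two-dimensional, for example a $1$-convex surface. Let $\widetilde Y\to Y$ be any connected unramified covering and let $N$ be the union of its infinite chains. Then $\widetilde Y\setminus N$ is holomorphically convex.
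\end{thm}

Napier's theorem is the case $N=\emptyset$. We do not use it in the proof.

Theorem \ref{thm1.1} applies to envelopes of holomorphy. Recall that an envelope of holomorphy of $D$ is a Stein space containing $D$ as an open subset, to which every holomorphic function on $D$ extends uniquely. Open subsets of normal Stein threefolds need not have one, and Col\c toiu asked in \cite[Section 4]{coltoiu-survey} what happens on normal Stein surfaces.

\begin{cor}[Envelopes of holomorphy]\label{cor1.4}
Let $U$ be as in Theorem \ref{thm1.2} and let $D\subset U\setminus\{p\}$ be a connected open set. If the image of $\pi_1(D)$ has infinite index in $\pi_1(U\setminus\{p\})$, then $D$ has an envelope of holomorphy. It is a Stein manifold, unramified over $U\setminus\{p\}$.
\end{cor}

We do not settle Col\c toiu's question in full. For domains in a punctured germ, Corollary \ref{cor1.4} and a finite covering reduce it to the case where $\pi_1(D)$ surjects onto the local fundamental group.

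\medskip

Let us describe the proof of Theorem \ref{thm1.2}. Near the exceptional curve of a resolution, the covering is a union of pieces indexed by a graph, which may have vertices of infinite valence. The maximum principle forces a compact plurisubharmonic hull to spread from a piece to all its neighbors, with finitely many exceptions. So the hull lives on a fixed finite subgraph. If that subgraph has a free end, Runge's theorem gives a plurisubharmonic function on it which tends to infinity at the singular point. The negative definiteness of the exceptional curve shows that a free end exists after suitable blow-ups.

Section \ref{sec2} contains the facts on hulls that we need. In Section \ref{sec3}, we control hulls away from the singular points. In Section \ref{sec4}, we introduce the graph of a covering and find a free end. In Section \ref{sec5}, we keep hulls away from the singular point. Theorems \ref{thm1.1} and \ref{thm1.2} and Corollary \ref{cor1.4} are proved in Section \ref{sec6}, and Theorem \ref{thm1.3} is proved in Section \ref{sec7}. Section \ref{sec8} is an appendix with two examples.

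\medskip

All coverings are unramified. We write psh for plurisubharmonic. Psh functions are finite and continuous on the open sets where we use them. The maximum over the empty set is $-\infty$.

\section{Preliminaries}\label{sec2}

Throughout this section, $W$ is a normal complex surface.

\begin{defn}[Hulls]\label{def2.1}
For nonempty compact sets $Q\subset P\subset W$, we put
$$
\widehat Q_P=\{z\in P\mid v(z)\leq\max_Qv\ \text{for every $v$ psh near $P$}\}.
$$
A \emph{hull of $Q$} is a set of this form for some $P$. Every hull is compact.
\end{defn}

The following is a version of Rossi's local maximum principle \cite{rossi-max}.

\begin{lem}[Maximum principle]\label{lem2.2}
Let $L$ be a hull of $Q$, let $G\subset W$ be open, and let $f$ be psh near $L\cap\overline G$. Then
$$
\max_{L\cap\overline G}f=\max_{(L\cap\partial G)\cup(Q\cap\overline G)}f.
$$
In particular, if $L\cap\partial G$ and $Q\cap\overline G$ are empty, then so is $L\cap G$.
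\end{lem}

\begin{proof}
Write $L=\widehat Q_P$. After intersecting $G$ with a small neighborhood of $L\cap\overline G$, we may assume that $\overline G$ is compact and that $f$ is psh near it. Suppose that the equality fails. After adding a constant, $f$ is negative on the set on the right and positive at some $z\in L\cap G$.

The compact set $S=P\cap\partial G\cap\{f\geq0\}$ is disjoint from $L$. Taking a finite maximum and rescaling, we find $v\geq0$, psh near $P$, with $v=0$ on $Q$ and $v>f$ on $S$. Then $v>f$ on $P\cap\partial G$. So the function equal to $\max\{f,v\}$ on $G$ and to $v$ outside $G$ is psh near $P$. It vanishes on $Q$ and is positive at $z$, which contradicts $z\in L$.
\end{proof}

We use the following classical results. A complex space with a strictly psh exhaustion function is Stein, and the open sublevel sets of a psh function on a Stein space are Stein and Runge (see \cite{narasimhan}). An increasing union of Stein spaces, each Runge in the next, is Stein (see \cite{stein}). A continuous function on a normal surface which is psh outside a nowhere dense analytic subset is psh.

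\begin{lem}[Steinness criterion]\label{lem2.3}
Let $g\colon W\to Z$ be a proper bimeromorphic morphism onto a normal surface. Assume that
\begin{itemize}
\item[(1)] every compact subset of $Z$ has a neighborhood carrying a strictly psh function, and
\item[(2)] for every compact $Q\subset W$, all hulls of $Q$ lie in one compact subset of $W$.
\end{itemize}
Then $Z$ is Stein. Hence $W$ is holomorphically convex.
\end{lem}

\begin{proof}
We exhaust $W$ by inverse images $Q_j$ of compact subsets of $Z$ in such a way that every hull of $Q_j$ lies in the interior of $Q_{j+1}$. Then there is a function $v_j$, psh near $Q_{j+2}$, which is negative on $Q_j$ and positive on $Q_{j+2}\setminus\operatorname{int}Q_{j+1}$. It is constant on the fibers of $g$, so it descends to a psh function near $g(Q_{j+2})$.

Put $Z_j=g(Q_{j+2})\cap\{v_j<0\}$. This is a relatively compact open set with $g(Q_j)\subset Z_j\subset g(Q_{j+1})$, and $-1/v_j$ is a psh exhaustion of it. By (1), $Z_j$ is Stein. It is Runge in $Z_{j+1}$, since it is a sublevel set of $v_j$ there. Thus $Z=\bigcup_jZ_j$ is Stein.
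\end{proof}

Condition (1) is automatic in our applications.

\begin{lem}\label{lem2.4}
Let $X$ be a normal Stein surface and let $\Sigma\subset X$ be a closed discrete set containing $\Sing X$. Let $Z\to X$ be a holomorphic map from a normal surface, locally biholomorphic over $X\setminus\Sigma$. Assume that the inverse image $F$ of $\Sigma$ has dimension at most one and contains no compact curve. Then $Z$ satisfies condition $(1)$ of Lemma \ref{lem2.3}.
\end{lem}

\begin{proof}
The space $F$ is Stein, so it has a Stein neighborhood by \cite{siu}. Let $\psi$ be smooth and strictly psh on that neighborhood. Let $\chi$ be a cut-off function supported in it and equal to one near $F$. Let $\varphi$ be the pull-back of a smooth strictly psh function on $X$. Near a given compact set, $\chi\psi+C\varphi$ is strictly psh for large $C$.
\end{proof}

Finally, we recall the negativity of exceptional curves (see \cite{mumford} and \cite{grauert}).

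\begin{lem}\label{lem2.5}
Let $E=\bigcup_iE_i$ be a connected compact curve on a smooth surface. The following are equivalent.
\begin{itemize}
\item[(1)] $E$ can be contracted to a normal point.
\item[(2)] The matrix $(E_i\cdot E_j)$ is negative definite.
\item[(3)] There are $a_j>0$ such that $\bigl(\sum_ja_jE_j\bigr)\cdot E_i<0$ for every $i$.
\end{itemize}
\end{lem}

\section{Hulls away from the singular points}\label{sec3}

Here we treat two situations together.
\begin{itemize}
\item[(A)] In Theorem \ref{thm1.1}, we put $W=\widehat\Omega$ and $\Sigma=\Sing X$.
\item[(B)] In Theorem \ref{thm1.3}, we put $W=\widetilde Y\setminus N$. We let $X$ be the Remmert reduction of $Y$, and $\Sigma$ the image of the exceptional curves.
\end{itemize}
In both cases we have a holomorphic map $\varpi\colon W\to X$ which is a covering over $X\setminus\Sigma$. The proof of the next lemma uses a smoothed distance function, a device familiar from \cite{napier}.

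\begin{lem}\label{lem3.1}
Let $Q\subset W$ be compact and let $\mathcal N$ be an open neighborhood of $\Sigma$. There are compact sets $X_0\subset X$ and $Q^*\subset W$, with $Q\subset Q^*$, such that every hull $L$ of $Q$ satisfies
$$
\varpi(L)\subset X_0\quad\text{and}\quad\varpi(L\setminus Q^*)\subset\mathcal N.
$$
\end{lem}

\begin{proof}
Let $\varphi$ be a smooth strictly psh exhaustion of $X$. We take $X_0=\{\varphi\leq\max_Q\varphi\circ\varpi\}$. Choose holomorphic functions $f_1,\dots,f_s$ on $X$ whose common zero set near $X_0$ is $\Sigma$, and put $\sigma=\sum_k|f_k|^2$.

Take a resolution, isomorphic over $X\setminus\Sigma$, on which the inverse image of $\Sigma$ is a normal crossing curve. Let $X^\sharp$ be its real oriented blow-up along that curve. This is a manifold with corners, proper over $X$, with interior $X\setminus\Sigma$. Our covering extends to a covering of $X^\sharp$.

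Cover the part of $X^\sharp$ over a neighborhood of $X_0$ by finitely many simply connected charts. Choose a subordinate smooth partition of unity on that part, with compact supports. Its lifts to the individual sheets form a locally finite partition of unity $\{\chi_\alpha\}$ with compact supports. Each support meets only finitely many others. Hence there are positive integers $n_\alpha$ such that $|n_\alpha-n_\beta|\leq1$ whenever the supports meet, and such that each value is taken finitely often. Indeed, on the $k$-th component of the intersection graph we take $k$ plus the distance from a base vertex.

Put $r=\sum_\alpha n_\alpha\chi_\alpha\geq1$. Locally we can write $r=n_\beta+\sum_\alpha(n_\alpha-n_\beta)\chi_\alpha$. Derivatives of smooth functions of polar coordinates grow at most like a power of the inverse radii. Therefore, over a neighborhood of $X_0$ and outside $\Sigma$, we have
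$$
|dr|^2+|dd^cr|\leq C\sigma^{-m}
$$
for some $C,m>0$, where the norms refer to $dd^c\varphi$. It follows that $dd^c\log r\geq-Cr^{-1}\sigma^{-m}dd^c\varphi$, after enlarging $C$. The function $\log\sigma$ is psh outside $\Sigma$, and $\log(1+e^x)$ is convex and increasing. Thus
$$
dd^c\log(1+\sigma^mr)\geq\frac{\sigma^mr}{1+\sigma^mr}\,dd^c\log r\geq-C\,dd^c\varphi.
$$

In both (A) and (B), $r$ is bounded near each point of $W$ over $\Sigma$. In (A) this holds because a puncture has finitely many sheets, and in (B) because the covering extends over $Y$. So
$$
\Phi=\log(1+\sigma^mr)+C\varphi
$$
extends to a psh function near $\varpi^{-1}(X_0)$. By Lemma \ref{lem2.2}, $\Phi\leq\max_Q\Phi$ on $L$. Since $\sigma$ is bounded below on $X_0\setminus\mathcal N$, this bounds $r$ on $L\setminus\varpi^{-1}(\mathcal N)$ independently of $L$. The function $r$ is proper over $X_0\setminus\mathcal N$, so we obtain $Q^*$.
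\end{proof}

\section{The graph of a covering}\label{sec4}

Let $U$ be as in Theorem \ref{thm1.2} and let $\Omega^0\to U\setminus\{p\}$ be a connected covering. Take a resolution of $U$ whose exceptional curve $E=\bigcup_iE_i$ has simple normal crossings and at least two components.

At each node $\nu$ of $E$, choose coordinates with $E=\{y_1y_2=0\}$ on a bidisc $\{|y_1|,|y_2|<2\}$. We take these bidiscs to be disjoint and put
$$
T_\nu=\{0<|y_1|<1,\ 0<|y_2|<1\}.
$$
\emph{When we look at a node from the side of $E_i$, we number the coordinates so that $E_i=\{y_1=0\}$.} Let $B_i$ be $E_i$ with the discs $\{|y_2|\leq1/2\}$ removed.

A noncompact Riemann surface is Stein, and all its holomorphic line bundles are trivial. By the tubular neighborhood theorem for Stein submanifolds (see \cite{siu}), there are holomorphic product coordinates $(\pi_i,t_i)$ near $\overline B_i$, where $\pi_i$ is a retraction to $E_i=\{t_i=0\}$. We put
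$$
P_i=\{\pi_i\in B_i,\ 0<|t_i|<\varepsilon\}.
$$
For small $\varepsilon$, the sets $P_i$ have disjoint closures. If $\nu\in E_i$, the inclusion $P_i\cap T_\nu\subset T_\nu$ is a homotopy equivalence, and otherwise this intersection is empty. The sets $P_i$ and $T_\nu$ cover a punctured neighborhood of $p$.

\begin{defn}[Graph of a covering]\label{def4.1}
The vertices $v$ of the graph $\mathcal G$ are the connected components $\Omega_v$ of the inverse images of the sets $P_i$. Its edges $e$ are the connected components $\Omega_e$ of the inverse images of the sets $T_\nu$. Each $\Omega_e$ meets exactly two sets $\Omega_v$, and these are its ends. We call $\Omega_v$ and $\Omega_e$ the \emph{pieces}.
\end{defn}

The graph $\mathcal G$ is connected and has no loops. A compact subset of $\Omega^0$ meets the closures of only finitely many pieces.

Let $v$ lie over $E_i$. Project $\pi_1(\Omega_v)\subset\pi_1(B_i)\times\mathbb Z$ to the first factor. This gives a covering $B_v\to B_i$ and a holomorphic fiber bundle
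$$
\pi_v\colon\Omega_v\to B_v,
$$
whose fiber is a connected covering of a punctured disc. We write $\overline B_v$ for the corresponding covering of the bordered surface $\overline B_i$. The edges at $v$ correspond bijectively to the boundary components of $\overline B_v$. They also correspond to its \emph{collars}, by which we mean the components lying over the annuli $\{1/2<|y_2|<2\}$. A collar is an annulus or an infinite strip. A compact subset of $\overline B_v$ meets only finitely many collars.

\begin{prop}[Existence of a free end]\label{prop4.2}
Assume that $\Omega^0$ has infinitely many sheets. Then the resolution can be chosen so that $\mathcal G$ is infinite or some $\overline B_v$ is noncompact.
\end{prop}

\begin{proof}
Start with any resolution, and suppose that $\mathcal G$ is finite and that every $\overline B_v$ is compact. For an edge $e$ over $\nu$, let $\Lambda_e\subset\pi_1(T_\nu)=\mathbb Z^2$ be its fundamental group. The coordinates on $\mathbb Z^2$ are the winding numbers of $y_1$ and $y_2$. Both projections of $\Lambda_e$ are nonzero, because all collars are annuli.

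\setcounter{step}{0}
\begin{step}
We show that every $\Lambda_e$ has rank one.

Let $v$ be an end of $e$. The fundamental group of the fiber of $\pi_v$ is $\Lambda_e\cap(\mathbb Z\times\{0\})$. So $\Lambda_e$ has rank two if and only if $\Omega_v\to P_i$ is finite. If this happens for one edge, it happens for all edges, since $\mathcal G$ is connected. Then $\Omega^0$ has finitely many sheets, contrary to our assumption. Hence $\Lambda_e=\mathbb Z(k_e,l_e)$ with $k_el_e\neq0$, and the fibers of every $\pi_v$ are contractible.
\end{step}

\begin{step}
We show that $k_el_e>0$ for some $e$.

Suppose that $k_el_e<0$ for every edge. For an end $v$ of $e$, let $w(v,e)>0$ be the degree of the corresponding collar, and let $v'$ denote the other end. Seen from $v$, the group $\Lambda_e$ is generated by $(-w(v',e),w(v,e))$.

Let $v$ lie over $E_i$ and let $n_v$ be the degree of $B_v\to B_i$. Filling in its boundary circles, we get a branched covering of $E_i$ of degree $n_v$. The bundle $\pi_v$ has a continuous section, since its fibers are contractible. This gives a nowhere vanishing section of the pull-back of the normal bundle of $E_i$ over $B_v$. Its winding number around the disc belonging to $e$ is $-w(v',e)$. Therefore
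\begin{equation}\label{eq4.1}
n_vE_i^2=-\sum_{e\ni v}w(v',e).
\end{equation}

Take $a_j>0$ as in Lemma \ref{lem2.5} (3), and put $a_v=a_i$ for $v$ over $E_i$. The degrees of the collars over any one node of $E_i$ add up to $n_v$. By \eqref{eq4.1},
$$
0>n_v\Bigl(\sum_ja_jE_j\Bigr)\cdot E_i=\sum_{e\ni v}\bigl(w(v,e)a_{v'}-w(v',e)a_v\bigr).
$$
We add these inequalities over all vertices. The two contributions of each edge cancel, and we get $0>0$. This is absurd.
\end{step}

\begin{step}
Take an edge $e$ with $k_e,l_e>0$, and let $(k,l)$ be the primitive positive vector proportional to $(k_e,l_e)$. By repeatedly blowing up nodes over $\nu$, we extract the rational curve $F$ along which $y_1$ and $y_2$ vanish to orders $k$ and $l$. It contains exactly two nodes of the new exceptional curve. Its set $P_F$ can be taken inside $T_\nu$, with the same fundamental group $\mathbb Z^2$, and a small loop around $F$ has class $(k,l)$. The image of $\Lambda_e$ in $\pi_1(B_F)=\mathbb Z^2/\mathbb Z(k,l)$ is trivial. Thus $\Omega_e$ contains a new vertex piece whose base is the universal covering of the annulus $B_F$. The corresponding bordered surface is noncompact.
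\end{step}
This proves the proposition.
\end{proof}

\section{Hulls near a singular point}\label{sec5}

We work in situation (A). Fix $p\in\Sigma$, a neighborhood $U$ as above, and a component $\Omega^0$ of $\varpi^{-1}(U\setminus\{p\})$ with infinitely many sheets. The goal of this section is the following.

\begin{prop}\label{prop5.1}
For every compact $Q\subset W$, there is a neighborhood of $p$ which is disjoint from $\varpi(L\cap\Omega^0)$ for every hull $L$ of $Q$.
\end{prop}

Choose a resolution as in Proposition \ref{prop4.2}. Take $\mathcal N$ so small that, near $p$,
\begin{itemize}
\item $\overline{\mathcal N}\setminus\{p\}$ is covered by the sets $P_i$ and $T_\nu$,
\item $|t_i|<\varepsilon/2$ on $\mathcal N\cap\overline P_i$, and
\item the points of $\mathcal N\cap\overline T_\nu$ outside $E$ with $|y_2|\geq0.55$ lie in $P_i$, where $E_i=\{y_1=0\}$.
\end{itemize}
Let $Q^*$ be given by Lemma \ref{lem3.1}. Let $L$ be any hull of $Q$. We say that a vertex or an edge is \emph{occupied} if its piece meets $L$.

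\begin{lem}[Spreading over a vertex]\label{lem5.2}
Let $A_v$ be the closure of $\pi_v(Q^*\cap\Omega_v)$ in $\overline B_v$. Then $\pi_v(L\cap\Omega_v)\setminus A_v$ is open and closed in $B_v\setminus A_v$. Consequently, the following hold.
\begin{itemize}
\item[(1)] There is a compact set $K_v\subset\overline B_v$, independent of $L$, which contains $\pi_v(L\cap\Omega_v)$.
\item[(2)] If $v$ is occupied and $Q^*\cap\overline\Omega_v=\emptyset$, then $\overline B_v$ is compact and every edge at $v$ is occupied.
\end{itemize}
\end{lem}

\begin{proof}
Over $B_v\setminus A_v$, we have $|t_i|<\varepsilon/2$ on $L\cap\Omega_v$. Hence $\pi_v$ is proper on this part of $L$, and its image $F$ is closed.

Suppose that $F$ has a boundary point in $B_v\setminus A_v$. In a local coordinate $c$, choose a nearby point $c_0\notin F$ and a point $c_1\in F$ nearest to it. After moving $c_0$ toward $c_1$, the point $c_1$ is the unique nearest point. Let $\Delta$ be a small disc around $c_1$. The function $1/|c\circ\pi_v-c_0|$ then violates Lemma \ref{lem2.2} on $\pi_v^{-1}(\Delta)\cap\{|t_i|<3\varepsilon/4\}$. So $F$ is open.

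The set $A_v$ is compact, and $\pi_v(L\cap\Omega_v)$ is relatively compact in $\overline B_v$. Choose a compact subsurface of $\overline B_v$ containing $A_v$ whose complement has finitely many components. Add those components which are relatively compact, and call the result $K_v$. The set $F$ cannot meet a remaining component, since it would then contain its whole interior. This gives (1). In (2), we have $F=B_v$, and both assertions follow.
\end{proof}

\begin{lem}[Crossing an edge]\label{lem5.3}
Let $e$ be occupied and assume that $Q^*\cap\overline\Omega_e=\emptyset$. Then for each end $v$ of $e$, the set $\pi_v(L\cap\Omega_v)$ meets the collar of $e$.
\end{lem}

\begin{proof}
Use the coordinates seen from $v$. It is enough to find a point of $L\cap\overline\Omega_e$ with $|y_2|=1$. If there is none, then $|y_1|=1$ on $L\cap\partial\Omega_e$. But the psh function $1/|y_1|$ is greater than one on $\Omega_e$. This contradicts Lemma \ref{lem2.2}.
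\end{proof}

\begin{lem}\label{lem5.4}
There is a finite connected subgraph $\mathcal H\subset\mathcal G$, independent of $L$, which contains every occupied vertex and edge.
\end{lem}

\begin{proof}
Let $\mathcal S$ be a nonempty finite set of vertices containing every $v$ with $Q^*\cap\overline\Omega_v\neq\emptyset$, and both ends of every $e$ with $Q^*\cap\overline\Omega_e\neq\emptyset$.

Let $e$ be an occupied edge at $v\in\mathcal S$. By Lemma \ref{lem5.3}, either $\overline\Omega_e$ meets $Q^*$ or the collar of $e$ meets $K_v$. So $e$ belongs to a finite set $\mathcal E$ independent of $L$.

Let $v\notin\mathcal S$ be occupied. By Lemmas \ref{lem5.2} (2) and \ref{lem5.3}, all its edges and neighbors are occupied. Thus the whole component of $\mathcal G\setminus\mathcal S$ containing $v$ is occupied, together with the edges joining it to $\mathcal S$. This component is finite because $L$ is compact. It is attached to $\mathcal S$ by an edge of $\mathcal E$, so there are only finitely many possibilities for it. We take $\mathcal H$ to contain $\mathcal S$, $\mathcal E$, and all the finite components attached by edges of $\mathcal E$.
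\end{proof}

\begin{proof}[Proof of Proposition \ref{prop5.1}]
Put $h=-\log\|z\|$ for a local embedding of $(X,p)$. We construct a psh function comparable with $h$ near the part of $L\cap\Omega^0$ where $h$ is large. Patching psh functions along a necklace of curves is the method of \cite{ct}; here we patch along $\mathcal H$. No choice below depends on $L$.

\setcounter{step}{0}
\begin{step}[Ordering the vertices]
If $\mathcal G$ is finite, we take $\mathcal H=\mathcal G$, and some vertex $v_*$ has noncompact $\overline B_{v_*}$. Otherwise some vertex $v_*$ of $\mathcal H$ has an edge outside $\mathcal H$. Order the vertices of $\mathcal H$ by decreasing distance from $v_*$ in $\mathcal H$, breaking ties arbitrarily.

Call an edge at $v$ \emph{backward} if it belongs to $\mathcal H$ and leads to an earlier vertex. By construction, for every $v\in\mathcal H$, either $\overline B_v$ is noncompact or some edge of $\mathcal G$ at $v$ is not backward.

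Attach a disc to $B_v$ along each annular collar of a backward edge, so that $B_v\to E_i$ extends with a possible branch point over the node. Call the result $S_v$. By the previous paragraph, $S_v$ is a \emph{noncompact} connected Riemann surface.
\end{step}

\begin{step}[Choice of the local data]
For an edge $e\in\mathcal H$ at $v$, we choose a compact set $R_{v,e}$ in its collar. If the collar is an annulus, we take its part over $\{0.55\leq|y_2|\leq0.95\}$. If it is a strip, we take a closed rectangle in that part, of full width and long enough to contain all the points of $K_v$ there.

We claim that there exist positive numbers $b_v$ and $A_{v,e}$, and nowhere vanishing holomorphic sections $\tau_v$ of the pull-back to $S_v$ of the conormal bundle of $E_i$, such that
\begin{align}
\bigl|\log|\tau_v/dy_1|\bigr|&<A_{v,e}/10\quad\text{on }R_{v,e},\label{eq5.1}\\
b_vA_{v,e}&<b_{v'}.\label{eq5.2}
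\end{align}
These are required for every edge $e\in\mathcal H$ and both orderings $v,v'$ of its ends.

We choose the data in the order of Step 1. When we reach $v$, we first take $b_v$ larger than $b_{v'}A_{v',e}$ for all backward edges $e$. For these edges we then take $0<A_{v,e}<b_{v'}/b_v$.

For each backward edge, $R_{v,e}$ lies in a closed topological disc $D_e\subset S_v$ on which $dy_1$ is a frame. Namely, $D_e$ is the rectangle itself or the filled-in part $\{|y_2|\leq0.95\}$. These discs are disjoint, so their complement is connected and not relatively compact. Let $\tau$ be a global frame of our line bundle on $S_v$, and write $dy_1=e^{g_e}\tau$ near $D_e$. By the Runge theorem of Behnke and Stein (see \cite[Section 25]{forster}), there is a holomorphic function $g$ on $S_v$ which is as close as we wish to $g_e$ on each $D_e$. Then $\tau_v=e^g\tau$ satisfies \eqref{eq5.1} for all backward edges.

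For the remaining edges of $\mathcal H$ at $v$, we take $A_{v,e}$ large enough for \eqref{eq5.1}. Inequality \eqref{eq5.2} for them is arranged when we reach their other ends. This proves the claim.
\end{step}

\begin{step}[Patching]
Write $\tau_v=u_v\,dt_i$ on $B_v$. We define pluriharmonic functions
\begin{align*}
F_v&=-b_v\log|t_i\cdot u_v\circ\pi_v|&&\text{on }\Omega_v,\\
F_{v,e}&=b_v\Bigl(\log\frac1{|y_1|}+A_{v,e}\log\frac3{4|y_2|}\Bigr)&&\text{on }\Omega_e.
\end{align*}
Consider the points of $\Omega_v\cap\Omega_e$ over $K_v$ with $0.6\leq|y_2|\leq0.9$. As $h\to\infty$, we have uniformly
$$
\frac{F_{v,e}-F_v}{b_v}=\log\Bigl|\frac{\tau_v}{dy_1}\Bigr|\circ\pi_v+A_{v,e}\log\frac3{4|y_2|}+o(1).
$$
Both $\log(0.75/0.6)$ and $\log(0.9/0.75)$ exceed $1/10$. So by \eqref{eq5.1}, for $h$ large,
$$
F_{v,e}<F_v\ \text{ where }|y_2|=0.9,\qquad F_{v,e}>F_v\ \text{ where }|y_2|=0.6.
$$
Let $v'$ be the other end of $e$. Where $|y_2|=0.6$, we have
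$$
F_{v,e}-F_{v',e}=(b_v-b_{v'}A_{v',e})\log\frac1{|y_1|}+O(1).
$$
By \eqref{eq5.2}, this is positive for $h$ large.

Choose $h_1$ so that these inequalities hold for $h\geq h_1$, and so that $G=\Omega^0\cap\{h>h_1\}$ has closure over $\mathcal N$ and disjoint from $Q$. We put
$$
f=\begin{cases}
\max\{F_{v,e},F_{v',e}\}&\text{on $\Omega_e$ where $|y_1|,|y_2|\leq0.6$},\\
\max\{F_v,F_{v,e}\}&\text{on $\Omega_v\cap\Omega_e$ where $0.6\leq|y_2|\leq0.9$},\\
F_v&\text{on the rest of $\Omega_v$}.
\end{cases}
$$
Here $v$ and $e$ run through $\mathcal H$. By Lemmas \ref{lem5.2} (1) and \ref{lem5.4} and the strict inequalities above, $f$ is psh near $L\cap\overline G$.
\end{step}

\begin{step}[Conclusion]
For large $h$, the function $h$ is comparable with $-\log|t_i|$ on $P_i$, and with $-\log|y_1y_2|$ on $T_\nu$. On $L$ we use $F_v$ only over a fixed compact subset of $B_v$. Hence there is a constant $C\geq1$, independent of $L$, with
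$$
C^{-1}h-C\leq f\leq Ch+C\quad\text{on }L\cap\overline G.
$$
No point was added to $\Omega^0$ in forming $W$, so $h=h_1$ on $\partial G$. By Lemma \ref{lem2.2}, $f\leq Ch_1+C$ on $L\cap\overline G$. Thus $h\leq C^2(h_1+2)$ there.
\end{step}
This bound is independent of $L$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm1.1}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
We apply Lemma \ref{lem2.3} with $W=Z=\widehat\Omega$. Its condition (1) holds by Lemma \ref{lem2.4}.

Let $Q\subset W$ be compact. Choose disjoint small conical neighborhoods $U_p$ of the singular points, and smaller ones $U'_p\Subset U_p$. By Lemma \ref{lem3.1}, the hulls of $Q$ lie over a compact set $X_0$. Their parts outside $\varpi^{-1}(\bigcup_pU'_p)$ lie in a fixed compact set $Q^*\supset Q$.

Let $W^0$ be a component of $\varpi^{-1}(U_p)$. If it misses $Q^*$, then Lemma \ref{lem2.2}, applied to $W^0\cap\varpi^{-1}(U'_p)$, shows that it misses every hull. So only finitely many pairs $(p,W^0)$ matter.

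If $W^0$ is a filled-in puncture, then its part over $\overline{U'_p}$ is compact. Otherwise it has infinitely many sheets. In this case Proposition \ref{prop5.1} shows that the images of the sets $L\cap W^0$ avoid a fixed neighborhood of $p$. Applying Lemma \ref{lem3.1} again with this neighborhood, we see that these sets lie in a fixed compact subset of $W$. This verifies condition (2) of Lemma \ref{lem2.3}, so $\widehat\Omega$ is Stein.

Holomorphic functions extend uniquely across the discrete set $\widehat\Omega\setminus\Omega$ by normality. This gives (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
If $p$ is smooth, there is no such covering. Otherwise $U$ is a normal Stein surface with $U_{\mathrm{reg}}=U\setminus\{p\}$, and a connected infinite covering has no punctures. So Theorem \ref{thm1.1} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.4}]
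Let $\Omega\to U\setminus\{p\}$ be the covering associated with the image of $\pi_1(D)$. The inclusion of $D$ lifts to an open embedding $D\hookrightarrow\Omega$. By Theorem \ref{thm1.2}, $\Omega$ is a Stein manifold. A domain in a Stein manifold has an envelope of holomorphy, which is a Stein manifold unramified over it (see \cite{rossi-env}).
\end{proof}

\section{Proof of Theorem \ref{thm1.3}}\label{sec7}

The hulls may now meet the inverse image of the exceptional curve, so we repeat the spreading argument with some changes.

\begin{proof}[Proof of Theorem \ref{thm1.3}]
We use situation (B). Let $E\subset Y$ be the exceptional curve and let $\widetilde E$ be its inverse image. Every compact curve of $\widetilde Y$ lies in $\widetilde E$.

If we blow up a point of $E$ and pull back the covering, the new union of infinite chains is the inverse image of $N$. Holomorphic convexity descends under a proper modification. So we may assume that every connected component of $E$ has simple normal crossings and at least two irreducible components.

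\setcounter{step}{0}
\begin{step}[Contraction of finite chains]
A \emph{finite chain} is a compact connected component of the union of the compact curves of $\widetilde Y$. It is disjoint from $N$. Pull back the divisor of Lemma \ref{lem2.5} (3) and retain only the components in a given finite chain. Discarding the other components can only lower its degree on a curve of the chain. So this divisor is negative on each such curve, and the chain is contractible by Lemma \ref{lem2.5}.

Contracting all finite chains, we get a proper bimeromorphic morphism $g\colon W\to Z$. By Lemma \ref{lem2.4}, $Z$ satisfies condition (1) of Lemma \ref{lem2.3}. It remains to bound the hulls $L$ of a compact set $Q\subset W$.
\end{step}

\begin{step}[The hulls lie in a compact subset of $\widetilde Y$]
By Lemma \ref{lem3.1}, only finitely many points of $\Sigma$ matter. Over them we define pieces as in Section \ref{sec4}, but we keep their points on $\widetilde E\setminus N$. The graph is now the dual graph of $\widetilde E$, and it may be disconnected. Each edge piece is a bidisc with the branches of $N$ removed.

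Choose $Q^*$ as in Section \ref{sec5}, and a finite set $\mathcal S$ as in the proof of Lemma \ref{lem5.4}. Lemma \ref{lem5.2} holds with the same proof. So does Lemma \ref{lem5.3} for an end $v$ whose curve lies in $N$, since $1/y_1$ is then holomorphic on the edge piece. We treat the three kinds of vertices in turn.

Let $v$ correspond to a noncompact curve. By Lemma \ref{lem5.2}, it is unoccupied unless $v\in\mathcal S$, and in that case $L\cap\Omega_v$ lies over $K_v$. Thus the part of $L$ in all such pieces lies in a fixed compact set $R_0\subset\widetilde Y$.

Let $v\notin\mathcal S$ be an occupied vertex of the dual graph $\mathcal G_N$ of $N$. By Lemmas \ref{lem5.2} and \ref{lem5.3}, its whole component in $\mathcal G_N\setminus\mathcal S$ is occupied, and hence finite. The graph $\mathcal G_N$ is locally finite and all its components are infinite. So $\mathcal G_N\setminus\mathcal S$ has only finitely many finite components.

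Finally, let $C$ be a finite chain. Let $G_C$ be the union of its vertex pieces and their adjacent edge pieces. For all but finitely many $C$, the closure of $G_C$ misses $Q^*\cup R_0$. A point of $(L\cap\partial G_C)\setminus Q^*$ must lie in the piece of an adjacent noncompact curve, hence in $R_0$. So $L\cap\partial G_C=\emptyset$ for these $C$, and Lemma \ref{lem2.2} gives $L\cap G_C=\emptyset$.

We have shown that the part of $L$ in the vertex pieces lies in a fixed compact subset of $\widetilde Y$. By Lemma \ref{lem2.2}, the closure of an occupied edge piece meets that compact set or $Q^*$. So only finitely many edges can be occupied. Hence all hulls of $Q$ lie in one compact set $R\subset\widetilde Y$.
\end{step}

\begin{step}[The hulls stay away from $N$]
Only finitely many infinite chains meet $R$. Fix one of them. Let $C$ be a connected finite union of its irreducible components which includes all those meeting $R$. Let $C_*$ be a further component of the chain adjacent to $C$.

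Number the components of $C\cup C_*$ as $C_1,\dots,C_n=C_*$, by decreasing distance from $C_*$ in their dual graph. Each $C_j$ with $j<n$ meets a later component. Thus, for positive integers $b_1\ll\dots\ll b_n$, the divisor
$$
D=\sum_{j=1}^nb_jC_j
$$
satisfies $D\cdot C_j>0$ for every $j<n$. So $\mathcal O(D)$ is ample on the compact curve $C$. It therefore has a smooth metric of positive curvature on a neighborhood of $C$ (see \cite{grauert}).

Take a relatively compact neighborhood $G$ of $C$ inside it, with $\overline G\cap Q=\emptyset$. Let $s_D$ be the canonical section of $\mathcal O(D)$. The function $f=-\log\|s_D\|$ is psh near $\overline G\setminus N$ in $W$, and it tends to $+\infty$ along $C$. The compact set $R\cap\partial G$ misses $C$, and it misses $C_*$ by the choice of $C$. So $f$ is bounded on it. By Lemma \ref{lem2.2}, $f$ is bounded above on $L\cap G$ independently of $L$. Hence all hulls avoid a fixed neighborhood of $C$.
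\end{step}

By Steps 2 and 3, all hulls of $Q$ lie in a compact subset of $R\setminus N$. Lemma \ref{lem2.3} shows that $Z$ is Stein and that $\widetilde Y\setminus N$ is holomorphically convex.
\end{proof}

\section{Appendix: Examples}\label{sec8}

The first example is classical. It shows that the deletion in Theorem \ref{thm1.3} is necessary.

\begin{ex}[Cusps]\label{ex8.1}
Let $Y$ be a resolution of a small neighborhood of a cusp, with a cycle of rational curves as its exceptional curve. Then $\pi_1(Y)=\mathbb Z$. In the universal covering $\widetilde Y$, the cycle unwinds to an infinite chain $N$. Every holomorphic function is constant on $N$, so $\widetilde Y$ is not holomorphically convex. The complement $\widetilde Y\setminus N$ is an infinite cyclic covering of the punctured cusp. It is Stein, in agreement with both Theorems \ref{thm1.2} and \ref{thm1.3}.
\end{ex}

The second example shows that Theorem \ref{thm1.2} fails in every higher dimension.

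\begin{ex}[Higher dimensions]\label{ex8.2}
Let $C$ be an elliptic curve and let $n\geq3$. Let $X$ be the normal affine cone over $C\times\mathbb P^{n-2}$ associated with $\mathcal A\boxtimes\mathcal O(1)$, where $\mathcal A$ is very ample. It is $n$-dimensional and has an isolated singularity $p$. Let $U$ be a small conical neighborhood of $p$, and pull back the universal covering $\mathbb C\to C$ to $U\setminus\{p\}$. We obtain a connected infinite covering $\Omega$ with a holomorphic map to $\mathbb C$. Each fiber is a closed submanifold isomorphic to a punctured neighborhood of the origin in $\mathbb C^{n-1}$. It is not Stein because $n-1\geq2$. Hence $\Omega$ is not Stein.
\end{ex}

\end{document}
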